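\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\arc}[1]{\overrightarrow{#1}}
\newcommand{\tn}{\mathsf{tn}}
\newcommand{\qn}{\mathsf{qn}}
\newcommand{\sn}{\mathsf{sn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Layouts of Degenerate Graphs]{Track, Queue and Stack Layouts\\ of Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{track layout} of a graph is a partition of its vertices into ordered independent sets, called tracks, such that no two edges cross between any two tracks. Dujmovi\'c and Wood proved that $\Oh{\sqrt n}$ tracks suffice for every $n$-vertex graph of bounded degeneracy, and left open what the best bound is. We determine the exponent. For each fixed $d\geq2$, the maximum track-number of an $n$-vertex $d$-degenerate graph is $n^{(d-1)/(2d-1)+o(1)}$. No assumption is made on the maximum degree. We prove the same formula for queue-number and for stack-number (book thickness), where the best previous upper bound was also $\Oh{\sqrt n}$. Finally, we determine to the same accuracy the smallest cross-section that can be guaranteed for three-dimensional grid drawings of these graphs.
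\end{abstract}

\maketitle

\section{Introduction}

Track, queue and stack layouts measure how well a graph can be arranged along one dimension. They arise in VLSI design \cite{CLR}, in scheduling \cite{HLR}, and in three-dimensional graph drawing \cite{DMW}. Some important classes, such as the planar graphs \cite{DJMMUW}, need only a bounded number of tracks and queues. This paper asks what can be achieved when a graph is only known to be sparse.

An \emph{$s$-track assignment} of a graph $G$ is a partition of $V(G)$ into at most $s$ independent sets, called \emph{tracks}, each with a total order. Edges $uv$ and $u'v'$ form an \emph{X-crossing} if $u<u'$ in one track and $v'<v$ in another. An \emph{$s$-track layout} is an $s$-track assignment without X-crossings. An \emph{$s$-queue layout} consists of a total order of $V(G)$ and a partition of $E(G)$ into at most $s$ sets, none of which contains edges $uv$ and $u'v'$ with $u<u'<v'<v$. An \emph{$s$-stack layout} is defined in the same way, with $u<u'<v<v'$ forbidden instead. The least possible values of $s$ are the \emph{track-number} $\tn(G)$, the \emph{queue-number} $\qn(G)$, and the \emph{stack-number} $\sn(G)$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours.

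Dujmovi\'c and Wood \cite{Upward} proved that $n$-vertex graphs of bounded degeneracy have track-number $\Oh{\sqrt n}$, and raised the problem of finding the best bound. They showed that the $2$-degenerate graph obtained by subdividing each edge of a complete graph once has track-number $\Theta(n^{1/3})$, where $n$ is its number of vertices. There are similar gaps for the other two parameters. Graphs with $m$ edges have stack-number $\Oh{\sqrt m}$ \cite{Malitz} and queue-number $\Oh{\sqrt m}$ \cite{Linear}, and to our knowledge no smaller exponent was known even for $2$-degenerate graphs. Our main result closes all three gaps up to a factor of $n^{o(1)}$; see Table~\ref{tab:Bounds}.

\begin{theorem}\label{thm:Main}
Fix an integer $d\geq2$ and a real number $\eps>0$, and let $\alpha:=\frac{d-1}{2d-1}$.
\begin{enumerate}
\item[(a)] Every $n$-vertex $d$-degenerate graph has track-number, queue-number and stack-number $\Oh{n^{\alpha+\eps}}$.
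\item[(b)] For all large $n$, some $n$-vertex $d$-degenerate graph has track-number, queue-number and stack-number $\Omega(n^{\alpha})$.
\end{enumerate}
\end{theorem}

\begin{table}[htb]
\caption{\label{tab:Bounds}Worst-case bounds for $n$-vertex $d$-degenerate graphs. A dagger marks the bound given by the counting method of the cited paper, which treats regular graphs.}
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|lr|lr|l|}
\hline
parameter & \multicolumn{2}{c|}{previous lower} & \multicolumn{2}{c|}{previous upper} & this paper\\\hline
track-number, $d=2$ & $\Omega(n^{1/3})$ & \cite{Upward} & $\Oh{\sqrt n}$ & \cite{Upward} & $n^{1/3+o(1)}$\\
track-number & $\Omega(n^{(d-1)/(2d)})$ & \cite{Wood}$^\dagger$ & $\Oh{\sqrt n}$ & \cite{Upward} & $n^{(d-1)/(2d-1)+o(1)}$\\
queue-number & $\Omega(n^{(d-1)/(2d)})$ & \cite{Wood}$^\dagger$ & $\Oh{\sqrt n}$ & \cite{Linear} & $n^{(d-1)/(2d-1)+o(1)}$\\
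stack-number & $\Omega(n^{(d-1)/(2d)})$ & \cite{Malitz}$^\dagger$ & $\Oh{\sqrt n}$ & \cite{Malitz} & $n^{(d-1)/(2d-1)+o(1)}$\\\hline
\end{tabular}
\end{center}
\end{table}

The exponent has a simple explanation. Suppose that each track has $p$ positions. Give each vertex the position of its first earlier neighbour, and let its track record the offsets to the positions of the other $d-1$. This uses about $p^{d-1}$ tracks. The edges that join the vertices of one track to their $i$-th earlier neighbours in another are translates of each other, so two of them can cross only if they join the same two positions. There are about $p^{2d-1}$ places for an edge. If the edges were spread evenly over these places, then $p^{2d-1}\approx n$ would suffice.

They need not be spread evenly. For example, vertices with the same earlier neighbours all land in the same place. To overcome this, we build the positions one digit at a time, and mix the digits using random matrices over a finite field. Vertices with many near descendants receive part of their track in advance, which makes the matrices independent wherever this is needed.

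The lower bound is proved in Section~\ref{sec:Lower}. In Section~\ref{sec:Labels} we reduce the upper bound to the construction of a labelled track assignment. The construction is given in Sections~\ref{sec:Colourings} and \ref{sec:Digits}, and is analysed in Sections~\ref{sec:Stresses} and \ref{sec:Cells}. Section~\ref{sec:Drawings} contains the application to three-dimensional drawings.

\section{Preliminaries}

All graphs are finite and simple. The integer $d\geq2$ is fixed, $\alpha=\frac{d-1}{2d-1}$, and $n$ is sufficiently large. Implied constants may depend on $d$ and $\eps$. We write $x^+:=\max\{x,0\}$.

Throughout, $G$ is a $d$-degenerate graph with at most $n$ vertices, together with an ordering in which each vertex has at most $d$ earlier neighbours, called its \emph{parents}. The words `earlier' and `later' applied to vertices always refer to this ordering, which subgraphs inherit. If $v$ is the $i$-th parent of $u$, then we regard the edge $uv$ as an \emph{arc} $\arc{uv}$ with \emph{tail} $u$, \emph{head} $v$, and \emph{index} $i$. Greedy colouring shows that $G$ is $(d+1)$-colourable.

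Adding a vertex increases the track-number and the stack-number by at most one. Also $\qn(G)\leq\tn(G)-1$ \cite{DMW}. We need two standard probabilistic estimates. The first is a form of the Chernoff bound.

\begin{lemma}\label{lem:Chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,b]$, where $\E Z=\Oh{b}$. Then $Z\leq b\log^2n$ with probability $1-n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
We have $\E\exp(Z/b)\leq\exp(2\,\E Z/b)=\Oh{1}$. Apply Markov's inequality.
\end{proof}

We apply Lemma~\ref{lem:Chernoff} to polynomially many sums at once without further comment.

\begin{lemma}\label{lem:Moment}
Suppose that each element of a finite set has an associated event and a non-negative load, and that the total load is at most $\mu$. Suppose that there is a reflexive symmetric relation on the set, such that the elements related to any given element have total load at most $D$, and for all $s$, the events of any $s$ pairwise unrelated elements all occur with probability at most $\pi^s$. Let $Z$ be the total load of the elements whose events occur. Then $\E Z^r\leq(\pi\mu+rD)^r$ for every integer $r\geq1$.
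\end{lemma}

\begin{proof}
Expand $Z^r$ as a sum over sequences $(e_1,\dots,e_r)$. Call $e_i$ \emph{new} if it is unrelated to every preceding new term. If there are $s$ new terms, then all $r$ events occur with probability at most $\pi^s$. Given $e_1,\dots,e_{i-1}$, the new choices of $e_i$ thus contribute a factor of at most $\pi\mu$, and the other choices at most $rD$. Sum over $e_r,\dots,e_1$ in turn.
\end{proof}

\section{Lower Bounds}\label{sec:Lower}

Following Chung, Leighton and Rosenberg \cite{CLR}, Malitz \cite{Malitz} counted layouts to show that some $\Delta$-regular graphs have stack-number $\Omega(n^{1/2-1/\Delta})$. Wood \cite{Wood} proved the same for queue-number. We also count, but we save a factor by recording the vertex order only approximately.

\begin{proof}[Proof of Theorem~\ref{thm:Main}(b)]
Consider the graphs on $\{1,\dots,n\}$ in which the first $d$ vertices are independent, and every other vertex has exactly $d$ smaller neighbours. They are $d$-degenerate and have $m:=d(n-d)$ edges. Their number is
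\begin{equation}\label{eq:Count}
\prod_{i=d}^{n-1}\binom id\geq\left(\frac{(n-1)!}{d^{\,n-1}}\right)^{d}\geq2^{-\Oh{n}}n^{dn}.
\end{equation}

Suppose that such a graph has an $s$-queue or $s$-stack layout, where $1\leq s\leq n$. Cut the vertex order of the layout into $r:=\lceil n/s\rceil\leq2n/s$ intervals of at most $s$ vertices. For each queue or stack, record the pairs $(a,b)$ with $a\leq b$ such that one of its edges joins the $a$-th interval to the $b$-th. For a queue, these pairs form a chain in the coordinatewise order, so they lie on one of at most $4^r$ monotone lattice paths with $2r-1$ points. For a stack, the pairs with $a<b$ are non-crossing segments between the corners of a convex $r$-gon, so they lie in one of at most $4^r$ triangulations, each with fewer than $2r$ edges. In both cases the record has at most $3r$ pairs, and there are at most $32^r$ possible records.

There are at most $r^n$ ways to assign the vertices to intervals. Given this assignment and the $s$ records, at most $3rs\cdot s^2\leq6ns^2$ pairs of vertices can be edges. Hence the number of our graphs with such a layout is at most
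\[
2\cdot r^n\cdot32^{rs}\cdot\frac{(6ns^2)^m}{m!}\leq2^{\Oh{n}}\,n^ns^{(2d-1)n}.
\]
This is less than \eqref{eq:Count} for $s=\lfloor cn^\alpha\rfloor$, where $c>0$ is a small constant. Thus some graph has neither an $s$-queue layout nor an $s$-stack layout. Its track-number exceeds its queue-number.
\end{proof}

\section{Labelled Track Assignments}\label{sec:Labels}

Dujmovi\'c, P\'or and Wood \cite{DPW} studied track assignments with coloured edges, in which only monochromatic X-crossings are forbidden. We use a directed variant. Suppose that $G$ has a track assignment and that each arc has a label. Two arcs are \emph{parallel} if they have the same label, their tails are in the same track, and their heads are in the same track. Most of the paper is devoted to the following theorem.

\begin{theorem}\label{thm:Labelled}
Fix $\eps>0$ and $\theta\in\{1,-1\}$. By deleting $\Oh{n^\alpha}$ vertices from $G$, we can obtain a graph with a track assignment on $\Oh{n^{\alpha+\eps}}$ tracks and a labelling of its arcs by $\Oh{n^\eps}$ labels, such that:
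\begin{enumerate}
\item[(a)] if $\arc{uv}$ and $\arc{u'v'}$ are parallel and $v<v'$ in their track, then $u<u'$ when $\theta=1$, and $u>u'$ when $\theta=-1$;
\item[(b)] only $\Oh{n^{2\alpha}}$ edges are incident to vertices that have two parents in the same track.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{thm:Main}(a) we need two lemmas. The first removes the labels. It maps $G$ into a random target, a method used for oriented colourings by Kostochka, Sopena and Zhu \cite{KSZ}.

\begin{lemma}\label{lem:Unlabel}
Suppose that $G$ has an $s$-track assignment and a labelling of its arcs by $M$ labels, such that
\begin{enumerate}
\item[(i)] no two parallel arcs form an X-crossing, and
\item[(ii)] arcs with a common tail whose heads are in the same track have the same label.
\end{enumerate}
Then $\tn(G)=\Oh{sM^d\log^2n}$.
\end{lemma}

\begin{proof}
We may assume that $s\leq n$ and $M\leq dn$. Give each track $\lceil(2M)^d\log^2n\rceil$ initially empty \emph{subtracks}. For each pair of subtracks of distinct tracks, choose a direction and a label, uniformly and independently. A \emph{request} consists of a track $I$ and at most $d$ distinct subtracks of other tracks, each with a prescribed label. A subtrack of $I$ \emph{meets} the request if it is directed towards each of these subtracks with the prescribed label. The subtracks of $I$ do so independently, each with probability at least $(2M)^{-d}$. So a request is unmet with probability at most $\exp(-\log^2n)$. There are $n^{\Oh{1}}$ requests, and we fix a choice for which all are met.

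Process the vertices from earliest to latest. For a vertex $u$, request the subtracks that contain its parents, with the labels of the corresponding arcs. By (ii), no subtrack is given two labels. Put $u$ in a subtrack of its own track that meets this request. Let each subtrack inherit the order of its track. All arcs between two subtracks are now parallel, so there is no X-crossing by (i).
\end{proof}

The second lemma restores the vertices that violate (ii).

\begin{lemma}\label{lem:Restore}
Let $X\subseteq V(G)$. If $\tn(G-X)\leq s$ and at most $s^2$ edges are incident to $X$, then $\tn(G)=\Oh{s\log^{4d+2}n}$.
\end{lemma}

\begin{proof}
We may assume that $s\leq n$. Call the edges incident to $X$ \emph{special}. Delete the at most $2s$ vertices that are incident to more than $s$ special edges. Greedily cut the tracks of an $s$-track layout of $G-X$ into at most $2s$ \emph{old} tracks, each incident to at most $2s$ special edges. Properly colour $X$ with $d+1$ colours, create $s$ \emph{new} tracks for each colour, and put each vertex of $X$ in an independent random new track of its colour. Order the new tracks arbitrarily.

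By Lemma~\ref{lem:Chernoff}, with probability $1-o(1)$ every track is incident to at most $s\log^2n$ special edges. Let $I$ be a track and $J$ a new track. If $I$ is new with the same colour as $J$, then no edge joins them. Otherwise, expose $I$ first and apply Lemma~\ref{lem:Chernoff} to its neighbours in $X$. We find that with probability $1-o(1)$, for all such $I$ and $J$, at most $\log^4n$ vertices of $J$ have a neighbour in $I$. Number these vertices for each pair $(I,J)$.

At most $s^2$ vertices outside $X$ have a parent in $X$. Each has two parents in the same new track with probability at most $d^2/s$. So with probability at least $\frac12$ there are at most $2d^2s$ such vertices. Fix an outcome with all these properties, and delete these vertices too.

Give the non-special arcs label $0$. Label an arc whose tail is in $X$ by the number of its tail, with respect to the track of its head. Label each remaining arc by the number of its head, with respect to the track of its tail. Parallel special arcs share an endpoint, so condition (i) of Lemma~\ref{lem:Unlabel} holds. Condition (ii) is immediate for tails in $X$, and holds for other tails by the last deletion. We have $\Oh{s}$ tracks, $\Oh{\log^4n}$ labels, and $\Oh{s}$ deleted vertices. The result follows.
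\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(a)]
Let $G'$ be the graph given by Theorem~\ref{thm:Labelled} with $\theta=1$, and let $X$ be its set of vertices with two parents in the same track. Lemma~\ref{lem:Unlabel} gives $\tn(G'-X)=\Oh{n^{\alpha+(d+1)\eps}\log^2n}$. By Lemma~\ref{lem:Restore}, $G'$ has track-number $\Oh{n^{\alpha+(d+2)\eps}}$. The same bound follows for $\tn(G)$ and $\qn(G)$.

Now take $\theta=-1$. Number the tracks and concatenate them. Put two arcs in the same stack if they have the same label, they point in the same direction along this order, and the sums of their two track numbers are equal. Two such arcs between different pairs of tracks are nested. Two such arcs between the same pair of tracks are parallel, so they share a head or are nested. Thus $\sn(G)=\Oh{n^{\alpha+2\eps}}$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

We record three remarks on the scope of Theorem~\ref{thm:Main}.
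\begin{itemize}
\item Since $\alpha<\frac12$, each class of bounded degree or bounded arboricity has all three parameters in $\Oh{n^{1/2-\delta}}$ for some $\delta>0$.
\item The $\Oh{\sqrt n}$ bound in \cite{Upward} also holds for upward track layouts of directed acyclic graphs. In that setting it is tight, even for outerplanar graphs \cite{DLMW}. So the worst-case exponents in the two settings differ for every $d\geq2$.
\item We do not know whether the factor $n^\eps$ can be removed. Our implied constant grows very quickly as $\eps\to0$.
\end{itemize}

\section{Weighted Colourings}\label{sec:Colourings}

We now begin the proof of Theorem~\ref{thm:Labelled}. For an integer $g\geq4$, define the constants
\[
T:=g^2,\quad C:=5dg,\quad L:=8dT^2,\quad N:=(2d)^{L+2},\quad\kappa:=2NL,\quad k:=\kappa T.
\]
Choose $g$ so that $C+1\leq\eps T$. By Bertrand's Postulate there is a prime $q$ with $n\leq q^{(2d-1)kT}=\Oh{n}$. Let $\F$ be the field of order $q$, and put $B:=q^k$ and $t:=B^{(d-1)T}$. Then
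\[
t=\Oh{n^\alpha},\qquad B^{C+1}=\Oh{n^\eps},\qquad n\leq tB^{dT}\leq t^3.
\]
Note that $q$ exceeds every constant and every fixed power of $\log n$.

Allen, B\"ottcher and Liebenau \cite{ABL} sort vertices by degree in their construction of universal graphs for bounded degeneracy. We use a quantity that also accounts for more distant descendants. Working from the latest vertex to the earliest, define the \emph{weight}
\[
w(v):=1+\frac1{2d}\sum_{\arc{uv}}w(u).
\]
Each vertex has at most $d$ parents, so the total weight is at most $2n$. The degree of $v$ is at most $2d\,w(v)$. Delete the at most $2t$ vertices of weight greater than $B^{dT}$, and recompute the weights, which cannot increase. These are the deleted vertices in Theorem~\ref{thm:Labelled}. From now on, $G$ is the remaining graph, and $w(v)\leq B^{dT}$ for all $v$.

Say that $u$ \emph{sees} $v$ if there is a directed path from $u$ to $v$ with at most $L+1$ arcs (possibly none). A vertex sees at most $N$ vertices. Iterating the definition of weight gives
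\begin{equation}\label{eq:Weight}
\sum_{u\text{ sees }v}w(u)\leq\sum_{i=0}^{L+1}(2d)^iw(v)\leq Nw(v).
\end{equation}
The \emph{level} of $v$ is $\ell(v):=\min\{T,\lfloor\log_Bw(v)\rfloor+2d+1\}$. Thus
\begin{align}
w(v)&<B^{\ell(v)-2d}&&\text{if }\ell(v)<T,\label{eq:Small}\\
\ell(v)&\geq\ell(u)-1&&\text{if $u$ sees $v$},\label{eq:Monotone}
\end{align}
where \eqref{eq:Monotone} follows from \eqref{eq:Weight} since $N\leq B$.

The \emph{load} of an arc $\arc{uv}$ is $\min\{w(u),B^T\}$, which is at least $B^{\ell(u)-2d-1}$. The load of a set of arcs is the sum of their loads. For $0\leq R\leq T$, the \emph{capacity} $\mu_R$ of $\arc{uv}$ is given by
\begin{equation}\label{eq:Capacity}
\log_B\mu_R:=R+(d-1)(R-\ell(u))^++(d-1)(R-\ell(v)-g)^++dg+\frac{3d(T-\ell(v))}{g}.
\end{equation}
It depends only on the two levels, so we also speak of the capacity of a set of arcs with common tail level and common head level. The last term of \eqref{eq:Capacity} lies between $0$ and $3dg$.

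\begin{lemma}\label{lem:Colouring}
$G$ has a proper colouring such that:
\begin{enumerate}
\item[(a)] each colour is used on one level only, and at most $(d+1)B^{(d-1)\ell+1}$ colours are used on level $\ell$;
\item[(b)] distinct vertices of level less than $T$ that are seen by a common vertex have distinct colours;
\item[(c)] the set of arcs with a given index, tail colour and head colour has load at most its capacity $\mu_T$;
\item[(d)] only $\Oh{t^2}$ edges are incident to vertices that have two parents of the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{type} of a vertex consists of its level and its class in a fixed proper $(d+1)$-colouring. Independently give each vertex $v$ a uniformly random \emph{shade} from a set of size $B^{(d-1)\ell(v)}$.

Suppose that $\ell(v)<T$. By \eqref{eq:Weight} and \eqref{eq:Small}, at most $N^2w(v)\leq B^{\ell(v)}$ other vertices are seen by a vertex that sees $v$. By Lemma~\ref{lem:Chernoff}, with probability $1-n^{-\omega(1)}$, fewer than $B$ of them have the type and shade of $v$. If this holds for all such $v$, then we can greedily number the vertices from $\{1,\dots,B\}$ so that all these pairs receive distinct numbers. The colour of a vertex is its type, shade and number. This gives (a) and (b).

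For (c), fix an index, a tail type of level $\ell$, and a tail shade. Let $F$ be the set of arcs with these data, and let $b:=B^{dT-(d-1)\ell}\geq B^T$. Arcs of the same index have distinct tails, so they belong to $F$ independently. The expected load of $F$ is at most $2nB^{-(d-1)\ell}\leq2tb$. The expected load of the arcs in $F$ with a given head $v$ is at most $2d\,w(v)B^{-(d-1)\ell}\leq2db$. By Lemma~\ref{lem:Chernoff}, we may suppose that these loads are at most $tb\log^2n$ and $b\log^2n$ respectively. Now fix a head type of level $\ell'$ and a head shade. The head type differs from the tail type, so the shades of the heads are independent of $F$. By Lemma~\ref{lem:Chernoff} again, the arcs in $F$ with this head type and shade have load at most
\[
tbB^{-(d-1)\ell'}\log^4n=B^{T+(d-1)(T-\ell)+(d-1)(T-\ell')}\log^4n\leq\mu_T.
\]
Thus (a), (b) and (c) can be achieved with probability $1-o(1)$.

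By (b), two parents of a vertex can have the same colour only if they have level $T$ and the same shade. A given vertex has two such parents with probability at most $d^2/t$. So with probability at least $\frac12$, these vertices have total weight at most $4d^2n/t\leq4d^2t^2$, and hence total degree $\Oh{t^2}$. This gives (d).
\end{proof}

\section{Digits}\label{sec:Digits}

Fix a colouring as in Lemma~\ref{lem:Colouring}. We give each vertex a sequence of digits, in which the arcs of each index constrain one coordinate. Alon and Capalbo \cite{AC} use coordinates in a similar spirit to construct universal graphs for bounded degree.

There are $T$ \emph{stages}, numbered $R=T,T-1,\dots,1$ in the order in which they are performed. At stage $R$, a vertex $v$ is \emph{heavy} if $\ell(v)\geq R$, and \emph{light} otherwise. Every vertex $v$ receives a vector $x(v)\in\F^k$. A light vertex also receives a vector
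\[
a(v)=(a_2(v),\dots,a_d(v),z(v))\in\F^{k'},\qquad k':=(d-1)k+\kappa,
\]
where $a_i(v)\in\F^k$ and $z(v)\in\F^\kappa$. Put $a_1(v):=0$. These vectors form the \emph{digit} of $v$ at this stage. The vectors $x(v)$ will determine the position of $v$, and the vectors $a(v)$ will determine its track.

Initially all arcs are \emph{live}. At a given stage, two vertices are \emph{alike} if they have the same colour and received the same digits at all previous stages. A \emph{cell} is a maximal set of live arcs with the same index, alike tails, and alike heads. A \emph{star} is the set of arcs in a cell that have a given head. We maintain the following invariant.
\begin{equation}
\text{At the start of stage $R$, every cell has load at most its capacity $\mu_R$.}\tag{$\star$}
\end{equation}
It holds for $R=T$ by Lemma~\ref{lem:Colouring}(c). Each stage has two steps.

In the first step we \emph{retire} every star of load greater than $\mu_R/B^C$. Its arcs cease to be live, and are removed from their cell. By ($\star$), at most $B^C$ stars are retired from each cell, and we number them. Suppose that $\arc{uv}$ has a heavy tail. By \eqref{eq:Monotone} and \eqref{eq:Capacity}, $\mu_R/B^C\leq B^{R-dg}<B^{R-2d-1}$, and the load of $\arc{uv}$ is at least $B^{R-2d-1}$. Therefore, \emph{after the first step every live arc has a light tail}. In particular, every arc is eventually retired, since all vertices are heavy at stage $1$.

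In the second step we choose the digits. We also choose a vector $h_\Gamma\in\F^k$ for each cell $\Gamma$, and a $k\times k'$ matrix $A_f$ for each live arc $f$, where $A_f$ depends only on the index of $f$ and the colour of its tail. For every live arc $f=\arc{uv}$, with index $i$ and cell $\Gamma$, we require that
\begin{equation}\label{eq:Arc}
x(u)+a_i(u)-\theta x(v)-A_f\,a(v)-h_\Gamma=0.
\end{equation}
The term $A_f\,a(v)$ is omitted if $v$ is heavy.

\begin{lemma}\label{lem:Refine}
If $(\star)$ holds at stage $R\geq2$, then the second step can be performed so that $(\star)$ holds at stage $R-1$.
\end{lemma}

Lemma~\ref{lem:Refine} is proved in the next two sections. First we show that it suffices.

\begin{proof}[Proof of Theorem~\ref{thm:Labelled}]
Perform all $T$ stages. Put two vertices in the same track if they have the same colour, and the same vector $a(\cdot)$ at every stage at which they are light. A vertex of level $\ell$ is light at $T-\ell$ stages. Since $q^{\kappa T}=B$, the number of tracks is at most
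\[
\sum_{\ell=1}^T(d+1)B^{(d-1)\ell+1}q^{k'(T-\ell)}=\Oh{tB^2}=\Oh{n^{\alpha+\eps}}.
\]
Part (b) follows from Lemma~\ref{lem:Colouring}(d).

Identify $\F$ with $\{0,\dots,q-1\}$. The \emph{position} of $v$ is the concatenation of its vectors $x(v)$ from stages $T,\dots,1$. Order each track lexicographically by position, breaking ties arbitrarily. The label of an arc $\arc{uv}$ records its index, the stage at which it was retired, the number of its retired star, and $kT$ bits. The bits say which entries of $x(u)-\theta x(v)$, computed over the integers at each stage, lie in $\{0,\dots,q-1\}$. Such an entry is determined by its bit and its residue modulo $q$. There are $\Oh{B^C}=\Oh{n^\eps}$ labels.

Let $\arc{uv}$ and $\arc{u'v'}$ be parallel arcs, retired at stage $R_0$. Suppose that they lie in the same cell at some stage $R>R_0$. By \eqref{eq:Arc} and the definition of the tracks, $x(u)-\theta x(v)$ and $x(u')-\theta x(v')$ are equal modulo $q$. The bits agree, so over the integers
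\begin{equation}\label{eq:Shift}
x(u)-x(u')=\theta\,(x(v)-x(v')).
\end{equation}
If both sides are zero, then the arcs also lie in the same cell at stage $R-1$.

The arcs lie in the same cell at the start of stage $T$. So there are two possibilities. Either they lie in the same cell at the start of stage $R_0$, in which case they are in the same star and $v=v'$. Or there is a first stage at which the two sides of \eqref{eq:Shift} are non-zero. This stage then decides both the order of $u,u'$ and the order of $v,v'$, and (a) follows.
\end{proof}

\section{Stresses}\label{sec:Stresses}

In this section and the next, fix a stage $R$ at which ($\star$) holds, and suppose that the first step has been performed. Choose a uniformly random $k\times k'$ matrix for each colour and index, independently. This defines the matrices $A_f$. Passing vectors through random linear maps along an acyclic graph is the idea behind random linear network coding \cite{Ho}. We show that the resulting equations force few relations between the digits at the ends of an arc.

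Let $\lambda$ assign a row vector $\lambda_f\in\F^k$ to each live arc $f$. Write $\lambda_{v,i}$ for its value on the live arc with tail $v$ and index $i$, with $\lambda_{v,i}:=0$ if there is no such arc. Multiply equation \eqref{eq:Arc} for $f$ by $\lambda_f$, and sum over $f$. We say that $\lambda$ is \emph{balanced} at $v$ if the digit of $v$ cancels from this sum. For a light vertex $v$, this means that
\begin{align}
\lambda_{v,1}+\dots+\lambda_{v,d}&=\theta\sum_{f\text{ into }v}\lambda_f,\label{eq:BalX}\\
(\lambda_{v,2},\dots,\lambda_{v,d},0)&=\sum_{f\text{ into }v}\lambda_fA_f,\label{eq:BalA}
\end{align}
where the zero has $\kappa$ entries. For a heavy vertex it means just \eqref{eq:BalX}, whose left side is then zero. Say that $\lambda$ \emph{enters} $v$ if $\lambda_f\neq0$ for some arc $f$ into $v$. At a balanced vertex, the incoming values determine the outgoing values. In particular, if $\lambda$ does not enter a balanced vertex, then it vanishes on the arcs leaving it.

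A live arc $e=\arc{uv}$ is \emph{double} if $\ell(v)+g<R$, and \emph{single} otherwise. Its set of \emph{roots} is $Q_e:=\{u,v\}$ if it is double, and $Q_e:=\{u\}$ if it is single. All roots are light. The \emph{pattern} $P_e$ is the union of the directed paths that start at $u$ and consist of at most $L+1$ live arcs. It has at most $2d^{L+2}\leq N$ vertices and arcs in total. By Lemma~\ref{lem:Colouring}(b), its light vertices have distinct colours. Hence \emph{the matrices of the live arcs with tails in $P_e$ are independent}.

Our first lemma shows that cancellation cannot continue far from the roots. This is the purpose of the entries $z(v)$.

\begin{lemma}\label{lem:Deep}
With probability $1-o(1)$, there is no live arc $e$, set $Y$ of $L$ light vertices in $V(P_e)\setminus Q_e$, and assignment $\lambda$, such that $\lambda$ vanishes on the arcs with tails outside $Y\cup Q_e$, and $\lambda$ enters and is balanced at every vertex of $Y$.
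\end{lemma}

\begin{proof}
Fix $e$, $Y$, and the values of $\lambda$ on the arcs with tails in $Q_e$. There are at most $dn\,2^Nq^{2dk}$ choices. Process the vertices $v\in Y$ from latest to earliest. When $v$ is reached, its incoming values are already determined, and they must not all be zero. Expose the matrices of the arcs from $Y\cup Q_e$ into $v$. The right side of \eqref{eq:BalA} is uniformly distributed, so its last $\kappa$ entries vanish with probability $q^{-\kappa}$. If they do, then balance determines the outgoing values, and we continue. Thus the total probability is at most $dn\,2^Nq^{2dk-\kappa L}$. This is $o(1)$, since $\kappa L=8dkT$ and $n\leq q^{2dkT}$.
\end{proof}

Cancellation near the roots is limited by sparsity. A $d$-degenerate graph on $m\geq2$ vertices has at most $dm-(2d-1)$ edges. We need a version of this fact for subspaces.

\begin{lemma}\label{lem:Subspaces}
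Let $H$ be a subgraph of $G$. For each $v\in V(H)$, let $U_v$ be a subspace of $\F^L$ of dimension $\rho_v$. Let $D$ be the sum of $\dim(U_u\cap U_v)$ over the arcs $\arc{uv}$ of $H$.
\begin{enumerate}
\item[(a)] If $U_v=\F^L$ for two distinct vertices $v$, then $D\leq d\sum_v\rho_v-(2d-1)L$.
\item[(b)] If $S$ is a set of sinks of $H$ and $U_v=\F^L$ for some $v\notin S$, then $D\leq d\sum_{v\notin S}\rho_v+\sum_{v\in S}\rho_v-dL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Name the vertices $1,2,\dots$ from earliest to latest. Let $W_0:=W'_0:=\{0\}$, and
\[
W_i:=W_{i-1}+U_i,\qquad W'_i:=W'_{i-1}+(U_i\cap W_{i-1}).
\]
Let $\delta_i$ and $\delta'_i$ be the increases in dimension at step $i$. Both chains end at $\F^L$, so $\sum_i\delta_i=\sum_i\delta'_i=L$. Since $W'_{i-1}\subseteq W_{i-1}$,
\[
\dim(U_i\cap W_{i-1})=\rho_i-\delta_i,\qquad\dim(U_i\cap W'_{i-1})=\rho_i-\delta_i-\delta'_i.
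\]
Let $p_1<\dots<p_c$ be the parents of $i$ in $H$, where $c\leq d$, and let $V_j:=U_i\cap U_{p_j}$. Then
\[
\sum_{j=1}^c\dim V_j=\dim(V_1+\dots+V_c)+\sum_{j=2}^c\dim\big(V_j\cap(V_1+\dots+V_{j-1})\big).
\]
The first space on the right lies in $U_i\cap W_{i-1}$. Each of the others lies in $U_i\cap U_{p_j}\cap W_{p_j-1}\subseteq U_i\cap W'_{i-1}$. So the arcs leaving $i$ contribute at most $d\rho_i-d\delta_i-(d-1)\delta'_i$ to $D$. Sum over $i$.

(b) Define $W_i$ and $\delta_i$ as above, using only the vertices outside $S$. Again $\sum_i\delta_i=L$. An arc from $i$ to a vertex outside $S$ contributes at most $\dim(U_i\cap W_{i-1})=\rho_i-\delta_i$. An arc from $i$ to $v\in S$ contributes at most
\[
\rho_i-\delta_i+\dim(U_v\cap W_i)-\dim(U_v\cap W_{i-1}),
\]
since the kernel of the natural map $U_i\cap U_v\to(U_v\cap W_i)/(U_v\cap W_{i-1})$ lies in $U_i\cap W_{i-1}$. The arcs into $v$ have distinct tails, so their additional terms sum to at most $\rho_v$. Summing over all arcs gives the result.
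\end{proof}

For $d=2$ the above edge count is the familiar one from rigidity theory, from which we borrow a term. A \emph{stress} of a live arc $e$ is an assignment $\lambda$ that vanishes outside $P_e$ and is balanced at every vertex outside $Q_e$. If $e$ is double, we also require that $\lambda$ vanishes on $e$ and on every arc with a heavy head. The stresses of $e$ form a vector space.

\begin{lemma}\label{lem:Stress}
With probability $1-o(1)$, the space of stresses of every live arc has dimension less than $L$.
\end{lemma}

\begin{proof}
Suppose that $e$ has $L$ linearly independent stresses. For each arc $f$ of $P_e$, let $\Lambda_f$ be the $L\times k$ matrix whose rows are their values on $f$. These matrices satisfy the balance equations at the non-roots. For a non-root $v$ of $P_e$, let $U_v\subseteq\F^L$ be the span of the columns of the matrices on the arcs into $v$. For a root $v$, let $U_v:=\F^L$. Put $\rho_v:=\dim U_v$, and let $\sigma$ be the sum of $\rho_v$ over the light non-roots. By \eqref{eq:BalX} and \eqref{eq:BalA}, the columns of the matrix on an arc $\arc{uv}$ lie in $U_u\cap U_v$. The family $(U_v)$ has the following properties:
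\begin{enumerate}
\item[(i)] $U_v=\sum_{\arc{uv}}(U_u\cap U_v)$ for every non-root $v$, the sum being over arcs of $P_e$;
\item[(ii)] if $e$ is double, then $U_v=\{0\}$ for every heavy vertex $v$;
\item[(iii)] $\sigma\geq L$.
\end{enumerate}
Only (iii) needs proof. If $\sigma<L$, then some non-zero linear combination of our stresses enters no light non-root. It is then supported on arcs that go from a root to a root or a heavy vertex. If $e$ is double, it vanishes on these arcs by definition. If $e$ is single, each heavy vertex receives at most one arc from the root, and balance forces the value on that arc to be zero. This contradiction proves (iii).

There are at most $q^{L^2N}$ families of subspaces. Fix one that satisfies (i)--(iii). We bound the probability that it arises as above.

Consider all families $(\Lambda_f)$ in which the columns of the matrix on each arc $\arc{uv}$ of $P_e$ lie in $U_u\cap U_v$, and $\Lambda_e=0$ if $e$ is double. They form a vector space $\mathcal M$. If $e$ is single, apply Lemma~\ref{lem:Subspaces}(b) with $S$ the set of heavy vertices. If $e$ is double, apply Lemma~\ref{lem:Subspaces}(a), use (ii), and subtract the contribution $L$ of $e$. In both cases,
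\[
\dim\mathcal M\leq k\Big(d\sigma+\sum_{v\text{ heavy}}\rho_v\Big).
\]
Taking the difference of the two sides of \eqref{eq:BalX} at each non-root defines a linear map $\mathcal M\to\bigoplus_{v\notin Q_e}U_v^k$. This map is onto. To see this, put zero on the arcs into the roots, and process the non-roots $v$ from earliest to latest. When $v$ is reached, the matrices leaving it have been chosen. By (i), the matrices entering it can be chosen to give any desired value in $U_v^k$. Hence at most $q^{(d-1)k\sigma}$ members of $\mathcal M$ satisfy \eqref{eq:BalX} at all non-roots. This set does not depend on the matrices $A_f$.

Fix a member of this set in which the columns entering each non-root $v$ span $U_v$. At a light non-root $v$, the sum $\sum_{f\text{ into }v}\Lambda_fA_f$ is the product of a fixed matrix of rank $\rho_v$ and a uniformly random matrix with $k'$ columns. So \eqref{eq:BalA} holds at $v$ with probability at most $q^{-k'\rho_v}$, independently for different $v$. Our family of subspaces thus arises with probability at most
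\[
q^{(d-1)k\sigma-k'\sigma}=q^{-\kappa\sigma}\leq q^{-\kappa L}.
\]
Therefore the lemma fails for $e$ with probability at most $q^{L^2N-\kappa L}=q^{-4dkT}\leq n^{-2}$. There are at most $dn$ arcs.
\end{proof}

\section{Refinement of Cells}\label{sec:Cells}

It remains to prove Lemma~\ref{lem:Refine}. Fix matrices for which the conclusions of Lemmas~\ref{lem:Deep} and \ref{lem:Stress} hold. Regard \eqref{eq:Arc} as a homogeneous linear system whose unknowns are all the digits and all the vectors $h_\Gamma$. Choose a solution uniformly at random.

Fix a cell $\Gamma$, with tail level $\ell<R$ and head level $\ell'$. Its arcs are all double or all single. Let $\mu$ and $\mu^-$ be its capacities at stages $R$ and $R-1$. By \eqref{eq:Capacity},
\begin{equation}\label{eq:Drop}
\mu^-/\mu=\begin{cases}B^{-(2d-1)}&\text{if the arcs of $\Gamma$ are double,}\\ B^{-d}&\text{if they are single.}\end{cases}
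\end{equation}

An \emph{object} is a vertex or a cell. An arc $e\in\Gamma$ \emph{uses} the vertices of $P_e$, and the cells of those arcs of $P_e$ that have heavy heads. An object is \emph{popular} if the arcs of $\Gamma$ that use it have load greater than $\Delta:=\mu/B^{2d}$. Each arc uses at most $N$ objects, so there are at most $NB^{2d}$ popular objects. An arc $e\in\Gamma$ is \emph{exceptional} if $P_e$ contains an arc whose head is heavy and popular, and whose cell is popular.

\begin{lemma}\label{lem:Popular}
\begin{enumerate}
\item[(a)] No light vertex is popular.
\item[(b)] If the arcs of $\Gamma$ are double, then no cell is popular.
\item[(c)] The exceptional arcs have load at most $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arcs of $\Gamma$ have distinct tails. By \eqref{eq:Weight} and \eqref{eq:Small}, those that use a light vertex $v$ have load at most $Nw(v)\leq NB^{R-1-2d}\leq\Delta$. This proves (a).

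Let $\Gamma'$ be a cell used by some arc of $\Gamma$, and let $\mu'$ be its capacity at stage $R$. Its head level is at least $R$, and its tail level is at least $\ell-1$ by \eqref{eq:Monotone}. So \eqref{eq:Capacity} gives
\begin{equation}\label{eq:Compare}
\mu'\leq\mu B^{d-1+3d(\ell'-R)/g}.
\end{equation}
The load of a live arc equals the weight of its tail, since the tail is light. Hence by \eqref{eq:Weight}, for every $F\subseteq\Gamma'$, the arcs of $\Gamma$ whose patterns contain an arc of $F$ have load at most $N$ times the load of $F$.

If the arcs of $\Gamma$ are double, then $\ell'-R<-g$. By ($\star$) and \eqref{eq:Compare}, the arcs that use $\Gamma'$ have load at most $N\mu'\leq N\mu B^{-2d-1}\leq\Delta$. This proves (b).

In every case $\mu'\leq\mu B^{d-1+3dg}$, and each star that remains in $\Gamma'$ has load at most $\mu'/B^C$. At most $(NB^{2d})^2$ stars have a popular cell and a popular head. So the exceptional arcs have load at most
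\[
(NB^{2d})^2\cdot N\cdot\mu B^{d-1+3dg-C}\leq\mu B^{5d-2dg}\leq\Delta.\qedhere
\]
\end{proof}

Two arcs of $\Gamma$ are \emph{related} if they use a common unpopular object. By Lemma~\ref{lem:Popular}(a), this relation is reflexive, and the patterns of unrelated arcs share no light vertex. The arcs related to a given arc have load at most $N\Delta$.

\begin{lemma}\label{lem:Independent}
Let $e_1,\dots,e_s$ be pairwise unrelated non-exceptional arcs of $\Gamma$. Then their roots receive any prescribed digits with probability at most $\pi^s$, where $\pi:=\mu^-/(q\mu)$.
\end{lemma}

\begin{proof}
Let $Q$ be the disjoint union of the sets $Q_{e_i}$. Let $\Sigma$ be the space of assignments $\lambda$ that are balanced at every vertex outside $Q$ and sum to zero over every cell. The digits of $Q$ have $|Q|(dk+\kappa)$ entries, and are uniformly distributed on a subspace. A linear form vanishes on this subspace exactly when it is a linear combination of the equations \eqref{eq:Arc}. All other unknowns cancel from such a combination, so its coefficients belong to $\Sigma$. Hence the required probability is at most
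\begin{equation}\label{eq:Duality}
q^{\dim\Sigma-|Q|(dk+\kappa)}.
\end{equation}

Let $\lambda\in\Sigma$. We split $\lambda$ into one piece for each $e_i$. Let $Y$ consist of $Q$ and the light vertices that $\lambda$ enters. Every arc with a non-zero value has its tail in $Y$. Start with $Y_i:=Q_{e_i}$, and distribute the vertices of $Y\setminus Q$ among the sets $Y_i$, from latest to earliest. We maintain three conditions:
\begin{itemize}
\item $|Y_i\setminus Q_{e_i}|<L$;
\item each vertex of $Y_i$ is reachable from the tail of $e_i$ along live arcs within $Y_i$;
\item every arc with a non-zero value and head in $Y_i\setminus Q_{e_i}$ has its tail in $Y_i$.
\end{itemize}
By the first two conditions, every live arc with its tail in $Y_i$ belongs to $P_{e_i}$. Let $v$ be the next vertex. The tails of the arcs on which $\lambda$ enters $v$ have already been distributed. If one of them is in $Y_i$, then $v$ is a light vertex of $P_{e_i}$. This can hold for only one $i$, and we add $v$ to that $Y_i$. The last two conditions persist. So does the first, as otherwise the restriction of $\lambda$ to the arcs with tails in $Y_i$ would contradict Lemma~\ref{lem:Deep}.

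At the end, let $\lambda^i$ be the restriction of $\lambda$ to the arcs with tails in $Y_i$. Then $\lambda=\lambda^1+\dots+\lambda^s$, and $\lambda^i$ vanishes outside $P_{e_i}$. Since the patterns share no light vertex, $\lambda^i$ is balanced at every light vertex outside $Q_{e_i}$.

Next consider an arc $f$ of $P_{e_i}$ with a heavy head and an unpopular cell. No other pattern $P_{e_j}$ has an arc in this cell, since $e_i$ and $e_j$ are unrelated. No other arc of $P_{e_i}$ is in this cell, since the light vertices of $P_{e_i}$ have distinct colours. As $\lambda$ sums to zero over the cell, $\lambda_f=0$.

Suppose that the arcs of $\Gamma$ are double. By Lemma~\ref{lem:Popular}(b), $\lambda^i$ vanishes on all arcs with heavy heads. So it becomes a stress of $e_i$ when its value on $e_i$ is replaced by zero. Lemma~\ref{lem:Stress} gives $\dim\Sigma\leq s(k+L)$. Since $|Q|=2s$ and $\kappa>L$, the bound \eqref{eq:Duality} is at most $(B^{-(2d-1)}/q)^s$.

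Suppose that the arcs of $\Gamma$ are single, and let $v$ be a heavy vertex of $P_{e_i}$. If $v$ is unpopular, then it lies in no other pattern $P_{e_j}$, so $\lambda^i$ is balanced at $v$ because $\lambda$ is. If $v$ is popular, then the arcs of $P_{e_i}$ into $v$ have unpopular cells, since $e_i$ is not exceptional. So $\lambda^i$ does not enter $v$, and is again balanced there. Thus $\lambda^i$ is a stress of $e_i$, and $\dim\Sigma\leq sL$. Since $|Q|=s$, the bound \eqref{eq:Duality} is at most $(B^{-d}/q)^s$.

In both cases the result follows from \eqref{eq:Drop}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Refine}]
For the cell $\Gamma$, prescribe a tail digit, and also a head digit if its arcs are double. Let $Z$ be the load of the non-exceptional arcs of $\Gamma$ whose roots receive these digits. By \eqref{eq:Drop}, $\Delta\leq\mu^-/B$. Lemmas~\ref{lem:Moment} and \ref{lem:Independent} imply that for each constant $r$,
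\[
\E Z^r\leq(\mu^-/q+rN\Delta)^r\leq(2\mu^-/q)^r.
\]
Thus $Z>\mu^-/2$ with probability at most $(4/q)^r$. There are at most $dn\,q^{2(dk+\kappa)}=q^{\Oh{1}}$ choices of a cell and prescribed digits. Taking $r$ large enough, we obtain a solution of \eqref{eq:Arc} with $Z\leq\mu^-/2$ for all these choices.

Each cell at the start of stage $R-1$ is contained in one cell $\Gamma$ of stage $R$, and all its arcs received the same tail digit and the same head digit. By Lemma~\ref{lem:Popular}(c), its load is at most $\mu^-/2+\Delta\leq\mu^-$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:Labelled} and \ref{thm:Main}.

\section{Three-Dimensional Drawings}\label{sec:Drawings}

An $X\times Y\times Z$ \emph{drawing} of a graph maps its vertices to distinct points of the $X\times Y\times Z$ integer grid, such that the straight segments representing the edges avoid all other vertices and meet only at common endpoints. The \emph{cross-section} of the drawing is $\min\{XY,XZ,YZ\}$. Balogh and White \cite{BW} proved that graphs of bounded degeneracy have drawings in cubes of volume $\Oh{n\log n}$. Thinner drawings, with cross-section $\Oh{\sqrt n}$ but larger volume, were constructed by Dujmovi\'c and Wood \cite{Upward}. The cross-section is governed by the track-number, as follows.

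\begin{theorem}[\cite{DMW,SubQuad}]\label{thm:Drawing}
Every $n$-vertex $c$-colourable graph with track-number at most $s$ has an $\Oh{c}\times\Oh{c^2s}\times\Oh{c^4n}$ drawing. Every graph with an $X\times Y\times Z$ drawing has track-number at most $2XY$.
\end{theorem}

Theorems~\ref{thm:Main} and \ref{thm:Drawing} determine the optimal exponent.

\begin{corollary}
Fix $d\geq2$ and $\eps>0$. Every $n$-vertex $d$-degenerate graph has an $\Oh{1}\times\Oh{n^{(d-1)/(2d-1)+\eps}}\times\Oh{n}$ drawing. For all large $n$, there is an $n$-vertex $d$-degenerate graph all of whose drawings have cross-section $\Omega(n^{(d-1)/(2d-1)})$.\qed
\end{corollary}

\end{document}
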